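# Bethe vacua, Wilson lines and twisted indices for three-dimensional $\mathcal N=2$ $SU(N_c)$ chiral adjoint SQCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Amariti–Fazzi dualities for 3d $\mathcal N=2$ $U(N_c)_k$ and $SU(N_c)_k$ SQCD with $N_f$ fundamentals, $N_a$ antifundamentals and an adjoint with $W=\mathrm{Tr}X^{n+1}$. With a primitive $\mathbb Z_{n+1}$ holonomy for the adjoint, the electric and magnetic vacua solve a Baxter equation and its transpose. This gives an explicit map of vacua and Wilson lines, for all ranks, levels and numbers of flavors. We prove that the twisted indices on $\Sigma_g\times S^1$ agree with arbitrary Wilson line insertions, without assuming any other duality. We also count the vacua in closed form and extend the matching to circle bundles.

## 1 Introduction

The Bethe vacua of a 3d $\mathcal N=2$ theory on a circle, together with a few operators acting on them, determine its Wilson line correlators on infinitely many three-manifolds [1–4]. Matching these data tests a duality much more finely than matching one partition function. For unitary SQCD with fundamental matter this has been done [3–6]. There, dual vacua are complementary sets of roots of one polynomial.

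In this paper we add an adjoint with $W=\mathrm{Tr}X^{n+1}$. Building on [7–11], Amariti and Fazzi [12] classified the dualities of these theories for all $N_f$, $N_a$ and Chern–Simons (CS) levels $k$. Their evidence is a match of three-sphere partition functions, derived from a non-chiral identity that they assumed. The closest related results are the following.

- Amariti and Rota extended the classification to $U(N_c)_{k,k+lN_c}$, with the same type of check [13].
- The assumed identity was later derived by deconfinement [14, 15].
- Superconformal indices were compared in factorized form in [11]. Special families of the parent 4d index identity were proved in [16].

To our knowledge, neither the Bethe vacua nor the Wilson lines have been mapped for $n>1$. The obstacle is that the adjoint couples the Bethe equations, so the dual vacuum is no longer a complementary set of roots.

We solve this problem for the whole classification. After reviewing the dualities (section 2), we construct the map of vacua and Wilson lines (section 3). We prove that the twisted indices agree vacuum by vacuum, first for $U(N_c)$ (section 4) and then for $SU(N_c)$, where we also count the vacua (section 5). Appendix A proves two determinant formulas. Appendix B treats circle bundles.

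Some tools are borrowed from integrable models. Cyclic Baxter matrices and their minors are standard for the $\tau_2$ and chiral Potts models [17, 18]. Lemma 1 is a determinant formula of the kind found by separation of variables [19]. Lemma 2 is a determinantal relative of a cyclic dilogarithm identity of [20]. We prove all of these statements in the form we need.

## 2 Known dualities and their twisted index

Write $N=N_c$, $h=n+1$ and $\Delta F=N_f-N_a$. By parity and charge conjugation we take $k\ge0$ and $\Delta F\geq0$. Define

$$k_\pm=k\pm\tfrac12\Delta F,\qquad L=\max(N_f,\,N_a+k_+)\geq 1,\qquad \tilde N=nL-N .$$

The dual of $U(N)_k$ is $U(\tilde N)_{-k}$ with $N_a$ fundamentals, $N_f$ antifundamentals, an adjoint $Y$ and mesons $M_j$, $j=1,\dots,n$. Its superpotential is $\mathrm{Tr}Y^{h}+\sum_jM_j\,qY^{n-j}\tilde q$. In some cases there are also singlets $V_j^\pm$ coupled to dressed monopoles.

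The dual of $SU(N)_k$ has an extra gauge $U(1)$, with a unit mixed CS level, under which $V_j^\pm$ have charge $\pm1$. Table 1 lists the cases [12].

| case | condition | singlets | level of the extra $U(1)$ |
|---|---|---|---|
| $[0,0]$ | $\Delta F=2k=0$ | $V^+_j,V^-_j$ | $0$ |
| $[p,q]$ | $\Delta F<2k$ | none | $-n$ |
| $[p,0]$ | $\Delta F=2k>0$ | $V_j^+$ | $-n/2$ |
| $[p,q]^*$ | $\Delta F>2k$ | none | $0$ |

*Table 1. The classification of [12].*

### 2.1 The electric phase

The superpotential preserves a $\mathbb Z_h$ acting on $X$. **Throughout, its holonomy $t$ on $S^1$ is a primitive $h$-th root of unity.** On $\Sigma_g$, $X$ is a section of a line bundle of degree $d$, and $\mathrm{Tr}X^h$ must be a section of the canonical bundle. Hence

$$hd=2\gamma,\qquad \gamma\equiv g-1 .$$

We take $g\geq1$. We use the Bethe-sum formula of [1–4], in the $U(1)_{-1/2}$ quantization, as the definition of the index. A chiral multiplet with fugacity $v$ contributes $(1-v)^{-\chi}$, where $\chi$ is the Euler characteristic of its line bundle. Table 2 gives these data. The integers $\chi_a,\tilde\chi_b$ are arbitrary, and $z,\mathfrak m$ are the fugacity and flux of the topological symmetry.

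| field | fugacity | $\chi$ |
|---|---|---|
| fundamentals | $x_i/y_a$ | $\chi_a$ |
| antifundamentals | $\tilde y_b/x_i$ | $\tilde\chi_b$ |
| $X$, $Y$ | $tx_i/x_j$, $t\tilde x_i/\tilde x_j$ | $d-\gamma$ |
| dual fundamentals | $t^{-n}\tilde x_i/\tilde y_b$ | $-\tilde\chi_b-nd$ |
| dual antifundamentals | $t^{-n}y_a/\tilde x_i$ | $-\chi_a-nd$ |
| $M_j$ | $t^{j-1}\tilde y_b/y_a$ | $\chi_a+\tilde\chi_b+\gamma+(j-1)d$ |
| $V_j^+$ | $t^{j-N}z\prod y_a$ | $\chi_j^+=\mathfrak m-\sum\chi_a+(j-N)d-\gamma$ |
| $V_j^-$ | $t^{j-N}/(z\prod\tilde y_b)$ | $\chi_j^-=-\mathfrak m-\sum\tilde\chi_b+(j-N)d-\gamma$ |

*Table 2. Fugacities and Euler characteristics.*

Let $Q(x)=\prod_{i=1}^N(x-x_i)$ and

$$P(x)=\prod_{a=1}^{N_f}\Big(1-\frac{x}{y_a}\Big),\qquad \tilde P(x/t)=t^Nz\,(-x)^{k_+}\prod_{b=1}^{N_a}(\tilde y_b-x).\tag{2.1}$$

The Bethe equations are

$$E_i\equiv-\frac{\tilde P(x_i/t)\,Q(x_i/t)}{P(x_i)\,Q(tx_i)}=1 .\tag{2.2}$$

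A solution is *admissible* if the $x_i$ are distinct and nonzero, and none of the four factors in (2.2) vanishes. Put

$$\delta=\prod_i x_i,\qquad R=\prod_{i,j}\Big(1-t\frac{x_i}{x_j}\Big),\qquad \mathcal H=\frac{R\,\det\big(\partial\log E_i/\partial\log x_j\big)}{\prod_{i\ne j}(1-x_i/x_j)} .$$

A product of Wilson lines is a symmetric Laurent polynomial $\mathcal O$ in the $x_i$. Its correlator is $Z[\mathcal O]=\sum_Q\mathcal O(Q)S(Q)$, where

$$S=\delta^{\mathfrak m}\,\mathcal H^\gamma R^{-d}\prod_{i,a}(1-x_i/y_a)^{-\chi_a}\prod_{i,b}(1-\tilde y_b/x_i)^{-\tilde\chi_b}.\tag{2.3}$$

### 2.2 The magnetic phase

The magnetic Bethe equations are (2.2) with $P\leftrightarrow\tilde P$, for a monic $\tilde Q$ of degree $\tilde N$. Indeed this exchange produces level $-k$, the dual quarks of table 2, and the topological background

$$\tilde z=\frac{t^{n(k_++N_f-L)}}{z\prod y_a\prod\tilde y_b},\qquad \tilde{\mathfrak m}=nd(k_++N_f-L)-\mathfrak m+\sum\chi_a-\sum\tilde\chi_b .$$

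Let $\alpha,\tilde\alpha$ be the coefficients of $x^L$ in $P,\tilde P$, and let $\beta,\tilde\beta$ be the constant terms. Define

$$v_j^+=\alpha-t^{j+\tilde N-N}\tilde\alpha,\qquad v_j^-=\tilde\beta-t^j\beta,\qquad \Lambda_\pm=\prod_{j=1}^nv_j^\pm .$$

If $V_j^\pm$ is present and has fugacity $v$, then $v_j^\pm$ is a monomial times $1-v$. Otherwise $v_j^\pm$ is a monomial, which represents a CS term.

The magnetic summand $\tilde S$ is the analog of (2.3) for $\tilde Q$, multiplied by the meson contribution, by $\prod_j(v_j^+)^{-\chi_j^+}(v_j^-)^{-\chi_j^-}$, and by the contact term

$$\mathcal C=z^{-n(Nd+\sum\chi_a)}\prod_ay_a^{(N-nk_+-nN_a)(\chi_a+nd)}\prod_b\tilde y_b^{\,\tilde N(\tilde\chi_b+nd)} .\tag{2.4}$$

## 3 The duality map

We now let $P,\tilde P$ be arbitrary polynomials of degree at most $L$. A generic pair describes the $[0,0]$ theory with $L$ flavors. The chiral theories arise when some coefficients vanish.

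We use the notation

$$f_j(x)=f(t^jx),\qquad \hat f=f_0f_1\cdots f_n,\qquad [Q,f]=\prod_if(x_i),\qquad \Delta=\hat P-\hat{\tilde P}.$$

Note that $\hat f$ is a polynomial in $x^h$. Let $\rho_j$ be the resultant of $P$ and $\tilde P_{-j}$ as forms of degree $L$. The symbol $\doteq$ means equality up to a factor $\pm t^m$ that depends only on the integer data.

### 3.1 The Baxter equation and its transpose

For admissible $Q$, the equations (2.2) say that

$$TQ=PQ_1+\tilde P_{-1}Q_{-1}\tag{3.1}$$

for a polynomial $T$ of degree at most $L$, with $T(0)=\beta+\tilde\beta$. Define

$$\varphi_0=0,\qquad\varphi_1=1,\qquad\varphi_{m+1}=T_m\varphi_m-P_{m-1}\tilde P_{m-1}\varphi_{m-1},\qquad \Phi=\varphi_h .\tag{3.2}$$

**Proposition 1.** *Let $Q$ be admissible and $\Lambda_+\neq0$. Set $\kappa=(-1)^{nL}t^N/\Lambda_+$. Then*

$$\tilde Q=\kappa\,\Phi/Q\tag{3.3}$$

*is a monic polynomial of degree $\tilde N$, and*

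$$PQ_1\tilde Q-\tilde PQ\tilde Q_1=\kappa\Delta,\qquad T\tilde Q=\tilde P\tilde Q_1+P_{-1}\tilde Q_{-1}.\tag{3.4}$$

*Proof.* By (3.1) and induction, $Q_m\varphi_{m+1}-P_mQ_{m+1}\varphi_m=Q\,\tilde P_0\cdots\tilde P_{m-1}$. Solving this recursion gives

$$c\equiv\frac{\Phi}{Q^2}=\sum_{j=0}^n\frac{\tilde P_0\cdots\tilde P_{j-1}\,P_{j+1}\cdots P_n}{Q_jQ_{j+1}} .$$

So the coefficient of $x^{nL}$ in $\Phi$ is $1/\kappa$, and $\Phi(0)=\Lambda_-$. The combination $Pc-\tilde Pc_1$ telescopes to $\Delta/(QQ_1)$, which is the first relation in (3.4).

Poles of $\tilde Q$ can lie only at roots of $Q$. At such a root $PQ_1\ne0$ and $\tilde Q_1$ is regular, so the first relation shows that $\tilde Q$ is regular too.

Finally, subtract from the first relation its image under $x\to x/t$. Using (3.1), we obtain the second. ∎

Thus $\tilde Q$ solves the magnetic Baxter equation with the same $T$. Since (3.2) is symmetric in $P$ and $\tilde P$, the same construction applied to $\tilde Q$ returns $Q$.

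**Equation (3.3) is the duality map of Wilson lines.** The coefficients of $Q$ and $\tilde Q$ are, up to sign, the antisymmetric Wilson lines. Both (3.1) and (3.3) are divisions by a monic polynomial. So each set of Wilson lines is a polynomial in the other, and any $\mathcal O$ has an explicit image $\tilde{\mathcal O}$. For example, when $k_-\ge2$ the subleading term of (3.4) gives

$$t\sum_i x_i+\sum_i\tilde x_i+\sum_b\tilde y_b=0 .$$

### 3.2 Generic parameters

Define $C(L,N)$ by $\sum_NC(L,N)u^N=(1+u+\dots+u^n)^L$.

**Proposition 2.** *For generic $(P,\tilde P)$ there are exactly $C(L,N)$ admissible solutions of degree $N$, all non-degenerate. The map $Q\mapsto\tilde Q$ is a bijection onto the admissible magnetic solutions, and $Q,\tilde Q$ are coprime. The same holds for (2.1) with generic masses and $z$ whenever $\Delta F\ge2k$.*

*Proof.* We first bound the number of solutions of all degrees together. The operator

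$$\mathcal Lf=Pf_1+\tilde P_{-1}f_{-1}-Tf$$

acts on $(f_0,\dots,f_n)$ as a cyclic $h\times h$ matrix. Its determinant is a polynomial of degree at most $L$ in $x^h$ with no constant term. Since $\mathcal LQ=0$, it vanishes identically.

This gives $L$ equations of degree $h$ for the $L$ unknown coefficients of $T$. Their leading parts are the coefficients of $\pm\prod_j(T_j-T(0))$, which have only the trivial common zero. By Bézout's theorem there are at most $h^L$ solutions $T$. They stay bounded when $P,\tilde P$ do.

If $\Delta\not\equiv0$, then $T$ determines $Q$. Indeed, for two solutions the Wronskian $\omega=QQ_1'-Q_1Q'$ obeys $P\omega=(\tilde P\omega)_{-1}$. Hence $\Delta\hat\omega=0$, so $\omega=0$ and $Q'/Q$ is a function of $x^h$. An admissible polynomial has no zero root and no *complete string* of roots $\{x_0,tx_0,\dots,t^nx_0\}$. Therefore $Q'=Q$.

We now construct $h^L$ solutions. Let $P$ have $L$ generic roots $y_a$, assume $\rho_1\cdots\rho_n\neq0$, and rescale $\tilde P$ by a small $\epsilon$. For $\lambda\in\{0,\dots,n\}^L$, look for roots $x_{a,i}$ near $t^{-i}y_a$, with $0\le i<\lambda_a$. Set

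$$e_{a,0}=x_{a,0}-y_a,\qquad e_{a,i}=tx_{a,i}-x_{a,i-1}\ \ (0<i<\lambda_a),\qquad e_{a,\lambda_a}=1 .$$

Because $\lambda_a<h$, the Bethe equations take the form

$$e_{a,i}=\epsilon\,u_{a,i}\,e_{a,i+1},\tag{3.5}$$

with $u_{a,i}$ holomorphic and nonvanishing. The implicit function theorem gives one non-degenerate solution. It has all $e_{a,i}\neq0$, so it is admissible, and its degree is $\sum_a\lambda_a$.

At $\epsilon=0$ we have $T\doteq\prod_a(t^{\lambda_a}x/y_a-1)$, up to the normalization of $P$, and $\Phi=T_1\cdots T_n$. So the roots of $\tilde Q$ tend to $ty_a,\dots,t^{n-\lambda_a}y_a$, which are distinct from the roots of $Q$. The magnetic equations near these points again have the form (3.5), so $\tilde Q$ is admissible and non-degenerate.

The bound is therefore saturated in both phases. All these properties are constructible conditions that hold on an open set, so they hold generically. For $\Delta F\geq 2k$ we have $L=N_f$, and the construction applies directly with $\epsilon\propto z$. ∎

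Evaluate the first relation in (3.4) at $x=0$ and at the roots of $P$ and $\tilde P$. This gives

$$\delta\tilde\delta=t^N\Lambda_-/\Lambda_+,\tag{3.6}$$

$$Q(y)\tilde Q(ty)=\kappa\prod_{j=1}^n\tilde P(t^jy)\ \text{ if }P(y)=0,\qquad Q(ty)\tilde Q(y)=\kappa\prod_{j=1}^nP(t^jy)\ \text{ if }\tilde P(y)=0.\tag{3.7}$$

Multiplying over the roots,

$$[Q,P]\,[\tilde Q,P_{-1}]\doteq[\tilde Q,\tilde P]\,[Q,\tilde P_{-1}]\doteq\Lambda_+^{-L}\rho_1\cdots\rho_n .\tag{3.8}$$

### 3.3 Real mass flows

Let $\mathcal P$ be the set of pairs with $\Lambda_+\Lambda_-\rho_1\cdots\rho_n\ne0$. It contains every theory of table 1 at generic masses and $z$. A real mass flow from the $[0,0]$ theory is a path in $\mathcal P$ that ends at (2.1).

Near a point of $\mathcal P$, $T$ is bounded and has finitely many possible limits. The roots of $Q$ are roots of $\Phi$, so they also have finitely many possible limits, all finite and nonzero. The generic points of a small ball form a connected set. Hence the unordered list of $C(L,N)$ vacua extends continuously to all of $\mathcal P$. The bijection (3.3) and the relations (3.4), (3.6)–(3.8) extend with it.

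We call the members of this list the *vacua*. If $\Delta\not\equiv0$, every admissible solution is among them. Indeed it is an isolated solution of $N$ equations in $N$ unknowns, so it persists under deformation.

For $\Delta F\ge2k$ the list consists exactly of the admissible solutions. For $\Delta F<2k$ it can contain others, and these must be kept. For example, for $n=1$ the adjoint is massive, and pure CS theory at even level has genuine vacua with $x_i=-x_j$.

**Proposition 3.** *The points of $\mathcal P$ having a vacuum with $R=\tilde R=0$ lie in codimension at least two.*

*Proof.* Suppose $Q(x_0)=Q(tx_0)=0$. By (3.8), $\tilde P(x_0/t)\ne0$, so (3.1) gives $Q(x_0/t)=0$. Iterating, $Q$ has a complete string. The same applies to $\tilde Q$. So $R=\tilde R=0$ implies that $\Phi$ is divisible by a quadratic form in $(x^h,1)$.

The solutions of $\det\mathcal L=0$ form a finite cover of the projective space of pairs $(P,\tilde P)$. The pairs for which some $T$ has this divisibility property thus form a closed subvariety $\Sigma$.

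On the linear subspace $\tilde P=0$ we have $\hat T=\hat P$ and $\Phi=\hat P/T$. If a quadratic form $\sigma$ divides $\Phi$, then $T$ divides $\hat P/\sigma$. So $\hat P=\hat T$, as a form in $(x^h,1)$, has at most $L-2$ distinct roots. Hence $\Sigma$ meets this subspace in codimension at least two. A hypersurface would meet it in codimension at most one. ∎

## 4 Dualities for $U(N_c)$ chiral adjoint SQCD

At a non-generic point of $\mathcal P$, we define the factor $\mathcal H^\gamma R^{-d}$ of a vacuum through the real mass flow. It is the limit of the sum of this factor over the generic vacua that converge to the given one. The proof below shows that the limit exists and is independent of the path. For admissible non-degenerate vacua it is just (2.3), so this prescription matters only when $\Delta F<2k$.

**Theorem 1.** *Take any theory of table 1, with generic masses and $z$. For every $g\ge1$ with $h\mid 2g-2$, all fluxes and every vacuum,*

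$$S(Q)=\varepsilon\,\tilde S(\tilde Q),$$

*where $\varepsilon=\pm t^m$ depends only on the integer data. Hence $Z[\mathcal O]=\varepsilon\tilde Z[\tilde{\mathcal O}]$ for all Wilson lines. If $\tilde N<0$ there are no vacua.*

### 4.1 The handle-gluing operator

The main step is the following identity at generic $(P,\tilde P)$:

$$\frac{\mathcal H^\gamma}{R^{d}}\doteq\frac{\tilde{\mathcal H}^\gamma}{\tilde R^{d}}\;[\tilde Q,x^{-L}\tilde PP_{-1}]^{nd}\prod_{j=1}^n\rho_j^{-\gamma-(j-1)d}\,(v_j^+v_j^-)^{\gamma+(N-j)d}.\tag{4.1}$$

The zeros of $\Delta$ form a set $\mathcal Z$ of $hL$ points, made of $L$ orbits $\mathcal Z_r$ of $x\to tx$. For a function $c$ on $\mathcal Z$, let

$$\mu_r^c(f)=\sum_{x\in\mathcal Z_r}c(x)f(x),\qquad \Xi[c]=\det\big(\mu_r^c(x^m)\big)_{1\le r\le L,\ 0\le m<L}.$$

Call a nowhere vanishing $c$ a *weight* if $c_1\tilde P=cP$ on $\mathcal Z$. Any two weights differ by a constant factor on each orbit.

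By (3.4) and Proposition 2, neither $Q$ nor $\tilde Q$ vanishes on $\mathcal Z$. So $c=\tilde Q/Q$ is a weight, and $1/c$ is a weight for the magnetic theory. Put $\ell_m=\alpha-t^{-m}\tilde\alpha$, so that $v_j^+=\ell_{L+2N-j}$. Appendix A proves two formulas.

**Lemma 1.** $\displaystyle\quad\mathcal H\doteq\frac{\Xi[Q\tilde Q]}{[Q,P]^2\;\Xi[\tilde Q/Q]}\prod_{m=0}^{2N-1}\ell_{L+m}.$

**Lemma 2.** *For every weight $c$,*

$$\Xi[c]^h\doteq\Omega\,(\alpha^h-\tilde\alpha^h)^{nL}\prod_{x\in\mathcal Z}c(x)\prod_{a=0}^{n-1}\Big(\frac{\ell_{L+a}}{v_a^-\,\rho_{a+1}}\Big)^{n-a},$$

*where $\Omega\ne0$ depends only on $t$ and $\mathcal Z$.*

Under $P\leftrightarrow\tilde P$, up to $\doteq$, we have $\ell_m\to\ell_{-m}$, $v_a^-\to v^-_{-a}$ and $\rho_j\to\rho_{-j}$. The factors $\Xi[Q\tilde Q]$ and $\Omega$ are common to both phases.

Now multiply the first relation in (3.4) over the roots of $Q$. The leading coefficient of $\kappa\Delta$ is $t^N\ell_{L+2N}$, and $[Q,Q_1]\doteq\delta^NR$. Therefore

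$$[Q,P]\,\delta^NR\,[Q,\tilde Q]\doteq\ell_{L+2N}^N\prod_{x\in\mathcal Z}Q(x).$$

The analogous formula holds for $\tilde Q$. Let

$$F=(\mathcal H/\tilde{\mathcal H})^\gamma(\tilde R/R)^d\,[\tilde Q,x^{-L}\tilde PP_{-1}]^{-nd},\qquad A=\prod_{m=0}^{2N-1}\ell_{L+m}\Big/\prod_{m=0}^{2\tilde N-1}\ell_{-L-m}.$$

Combining these two formulas with Lemma 1, (3.6) and (3.8) gives

$$F\doteq A^\gamma\Big(\ell_{L+2N}^{\tilde N-N}\,\Lambda_-^N\Lambda_+^{\tilde N}\prod_{j=1}^n\rho_j^{-n}\Big)^d\Big(\frac{\Xi[1/c]}{\Xi[c]}\Big)^\gamma\prod_{x\in\mathcal Z}c(x)^d .\tag{4.2}$$

Since $2\gamma=hd$, this is unchanged when $c$ is rescaled on an orbit. So $F$ is the same in all vacua, and is a rational function of $(P,\tilde P)$. It is then enough to verify the square of (4.1), because a rational function is fixed by its square up to a constant sign.

Insert Lemma 2 into $F^2$ and collect exponents, dropping the common factor $d$.

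- The exponent of $\rho_j$ is $(h-j)-j-2n=2-h-2j$.
- The exponent of $v_j^-$ is $(n-j)-(j-1)+2N=h-2j+2N$.
- Apart from $\Lambda_+^{2\tilde N}$, the remaining factor is $A^h\,\ell_{L+2N}^{2(\tilde N-N)}\prod_a(\ell_{-L-a}/\ell_{L+a})^{n-a}$.

To simplify the last factor, encode $\prod_m\ell_m^{e_m}$ by the function $\sum_me_mu^m$ on the $h$-th roots of unity. For $u\ne1$ we have $\sum_{a=0}^n(n-a)u^a=h/(1-u)$. The last factor is therefore encoded by

$$u^{L+2N}\Big(2(\tilde N-N)-h\,\frac{1+u}{1-u}\Big)\quad(u\neq1),\qquad 2n(N-\tilde N)\quad(u=1).$$

This function also encodes $\prod_{j=1}^n(v_j^+)^{h-2j+2N-2\tilde N}$. So the total exponent of $v_j^+$ is $h-2j+2N$. This proves (4.1).

### 4.2 The chiral theories

Appendix A shows that $[Q,P]\,\mathcal H$ is a polynomial in the coefficients of $Q,P,\tilde P$. By (3.8), $[Q,P]\ne0$ on $\mathcal P$. So $\mathcal H^\gamma R^{-d}$ is regular on the variety of vacua wherever $R\ne0$. By (4.1) it is also regular wherever $\tilde R\ne0$.

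By Proposition 3 it is regular outside codimension two. It therefore extends to the normalization of the variety and is locally bounded. Its sum over the vacua converging to a given one is single-valued and bounded, so it extends holomorphically. Thus the limits exist and satisfy (4.1).

Now specialize to (2.1). Let $\mathcal M_{ab}=\prod_{j=1}^n(1-t^{j-1}\tilde y_b/y_a)$. Then (3.6) and (3.7) give

$$\prod_i\Big(1-\frac{x_i}{y_a}\Big)^{-1}\doteq z^{-n}y_a^{N-nk_+-nN_a}\,\Lambda_+\,\tilde\delta\;\frac{\prod_i(1-ty_a/\tilde x_i)}{\prod_b\mathcal M_{ab}},$$

$$\prod_i\Big(1-\frac{\tilde y_b}{x_i}\Big)^{-1}\doteq\tilde y_b^{\,\tilde N}\,\Lambda_-\,\tilde\delta^{-1}\,\frac{\prod_i(1-t\tilde x_i/\tilde y_b)}{\prod_a\mathcal M_{ab}} .$$

The factors in (4.1) become

$$\rho_j\doteq z^L\prod_ay_a^{k_++N_a-L}\prod_{a,b}(1-t^{j-1}\tilde y_b/y_a),$$

$$[\tilde Q,x^{-L}\tilde PP_{-1}]\doteq\Big(\frac{z\prod\tilde y_b}{\prod y_a}\Big)^{\tilde N}\tilde\delta^{\,k_++N_f-L}\prod_{i,a}\Big(1-\frac{ty_a}{\tilde x_i}\Big)\prod_{i,b}\Big(1-\frac{t\tilde x_i}{\tilde y_b}\Big).$$

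Substitute these formulas and (3.6) into (2.3). Every magnetic field appears with the exponent in table 2, and $\tilde\delta$ appears with exponent $\tilde{\mathfrak m}$. Since $\sum_j(\gamma+(j-1)d)=n^2d$, the remaining monomial is (2.4). This proves Theorem 1. ∎

## 5 Dualities for $SU(N_c)$ chiral adjoint SQCD

The $SU(N)$ Bethe equations say that all $E_i$ are equal and that $\delta=B$, the baryonic fugacity. Equivalently, we solve (2.2) and $\delta=B$ for the pair $(z,Q)$, and set $\mathfrak m=0$.

In the magnetic phase $z$ becomes the fugacity of the extra gauge $U(1)$. Its Bethe equation is

$$t^N\Lambda_-(z)\big/\big(\Lambda_+(z)\,\tilde\delta\big)=B.\tag{5.1}$$

The factor $1/\tilde\delta$ is the unit mixed CS term. Up to a constant, $\Lambda_-/\Lambda_+$ has the following forms, where $w_j^\pm$ is the fugacity of $V_j^\pm$.

- For $[p,q]$ it is $z^{-n}$, which is level $-n$.
- For $[p,0]$ it is $\prod_j(1-w_j^+)^{-1}$, which is $n$ charged fields at effective level $-n/2$.
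- For $[p,q]^*$ it is $1$, which is level $0$.
- For $[0,0]$ it is $z^n\prod_j(1-w_j^-)/(1-w_j^+)$, which is $n$ flavors at effective level $0$.

These are exactly the abelian sectors of table 1.

**Theorem 2.** *For generic masses and $B$, the map $(z,Q)\mapsto(z,\tilde Q)$ is a bijection between the vacua of $SU(N)_k$ adjoint SQCD and those of its dual. For every $g\geq1$ with $h\mid2g-2$, the twisted indices agree up to the phase $(-1)^\gamma\varepsilon$, with arbitrary flavor fluxes and Wilson lines.*

*Proof.* Only finitely many $z\neq0$ give a pair outside $\mathcal P$. At such $z$ some $V_j^\pm$ is massless, so there is no magnetic vacuum. There are only finitely many admissible electric solutions there, by the bound in Proposition 2, and a generic $B$ avoids them. For all other $z$, (3.6) identifies $\delta=B$ with (5.1). This gives the bijection.

At generic parameters let $D=d\log\delta/d\log z$ along the solutions of (2.2). If $H$ is the $U(N)$ Hessian matrix, then $D=-\sum_{i,j}(H^{-1})_{ij}$. The determinant of $H$ restricted to the $SU(N)$ coroot lattice is therefore $-D\det H$.

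By the Schur complement formula, the $U(\tilde N)\times U(1)$ Hessian is $\det\tilde H$ times the total logarithmic derivative of the left side of (5.1). By (3.6) this derivative is again $D$. So the two summands of Theorem 1 are multiplied by $(-D)^\gamma$ and $D^\gamma$. Making the adjoints traceless removes the same factor $(1-t)^{\gamma-d}$ from both.

Non-generic vacua are treated as in section 4, now deforming $P$, $\tilde P$ and $B$. By Cramer's rule, $\mathcal HD$ and $\tilde{\mathcal H}D$ are regular on the variety of vacua. So the boundedness argument of section 4.2 applies to $(\mathcal HD)^\gamma R^{-d}$ unchanged. ∎

The same proof covers the duals of $U(N)_{k,k+lN}$ in [13], which are obtained by gauging $B$ at level $l$. The constraint becomes $z=z'(-\delta)^l$ with $z'$ generic, and $D$ is replaced by $1-lD$.

At $g=1$ and zero flux, the index is the number of vacua counted with multiplicity. This is the $\mathbb Z_h$-twisted Witten index. For $U(N)_k$ it equals $C(L,N)$.

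**Theorem 3.** *The number of vacua of $SU(N)_k$ adjoint SQCD is*

$$I=\frac NL\,C(L,N)\qquad(\Delta F\le2k),\tag{5.2}$$

$$I=\frac12\sum_{\lambda}\bigg|\frac1{k_+}\sum_{a\le k_+}\lambda_a-\frac1{|k_-|}\sum_{a>L-|k_-|}\lambda_a\bigg|\qquad(\Delta F>2k),\tag{5.3}$$

*where $\lambda$ runs over $\{0,\dots,n\}^L$ with $\sum_a\lambda_a=N$.*

In both cases we count the nonzero roots in $z$ of $\Psi=\prod_Q(B-\delta(Q))$.

### 5.1 $\Delta F\le2k$: the $[p,q]$, $[p,0]$ and $[0,0]$ cases

The roots of $Q$ are roots of $\Phi$. So $\delta$ is locally bounded where $\Lambda_+\ne0$, and $1/\delta$ is locally bounded where $\Lambda_-\ne0$. It follows that

$$\prod_Q\delta=\text{const}\cdot\prod_j(v_j^-)^{a_j}(v_j^+)^{-b_j},\qquad a_j,b_j\ge0 .$$

As $\tilde P\to0$, the solutions (3.5) show that this product is proportional to $(\beta/\alpha)^{NC(L,N)/L}$. So $\sum a_j=\sum b_j=NC(L,N)/L$.

The function $\Psi\prod_j(v_j^+)^{b_j}$ is regular outside $\Lambda_+=\Lambda_-=0$, which has codimension two. It is thus a polynomial in $(P,\tilde P)$, homogeneous of degree $NC(L,N)/L$. Its extreme coefficients in $B$ are proportional to $\prod(v_j^+)^{b_j}$ and $\prod(v_j^-)^{a_j}$.

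Restrict it to (2.1). Since $\tilde\alpha\neq0$ and $\beta\neq0$, for generic $B$ it has full degree in $z$ and a nonzero constant term. For generic masses $\Lambda_+$ and $\Lambda_-$ have no common zero in $z$, so no root is independent of $B$. Thus all roots lie in $\mathcal P$, which proves (5.2).

### 5.2 $\Delta F>2k$: the $[p,q]^*$ case

Now $\Lambda_\pm$ do not depend on $z$, so $\Psi$ is a polynomial in $z$ with nonzero constant term. If $\delta(Q)\sim z^{s(Q)}$ at large $z$, its degree is $\sum_Q\max(0,s(Q))$. Since $\prod_Q\delta$ is constant, this equals $\frac12\sum_Q|s(Q)|$.

As $z\to\infty$, the rescaled pair tends to $(0,\tilde P/z)$, where $\Phi=T_1\cdots T_n\not\equiv0$. So the continuity argument of section 3.3 applies, with roots taken on $\mathbb P^1$. By the proof of Proposition 2 with the two phases exchanged, the limiting vacua have $\lambda_a$ roots attached to the $a$-th root of $\tilde P$. Of these $L$ roots, $k_+$ lie at $0$ and $|k_-|$ lie at $\infty$.

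It remains to find the rates. Use the Gauss norm $|\cdot|_r$ of radius $r$ on polynomials over Puiseux series in $1/z$. It is multiplicative and invariant under $x\to tx$. Let $M_r=\max(|P|_r,|\tilde P|_r)$.

Equations (3.1) and (3.2) give $|\Phi|_r\le M_r^n$, and (3.4) gives $|\Delta|_r\le M_r|\Phi|_r$. Also $|\Delta|_r=M_r^h$ whenever $|P|_r\ne|\tilde P|_r$. Hence $|\Phi|_r=M_r^n$ for all $r$.

The break points of $M_r$ show that small roots scale as $z^{-1/k_+}$ and large roots as $z^{1/|k_-|}$. This determines $s(Q)$ and proves (5.3). ∎

There are two simple checks. For $n=1$, (5.2) gives $\binom{L-1}{N-1}$, which reduces to the known index of pure $SU(N)_k$ [6]. For $SU(2)$ with $n\ge2$, both formulas give $k+\frac12(N_f+N_a)+1$. This depends only on the total number of doublets, as it must.

## 6 Conclusions

We have shown that all the dualities of [12] come from one operation, the transposition of a Baxter equation at a root of unity. It maps vacua and Wilson lines explicitly. It also produces the dual rank, the singlets, their charges and the abelian CS levels. The twisted indices then agree at every allowed genus $g\geq1$.

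These are theorems about the localization formulas, not a proof of the full field-theory equivalence. We have not treated non-primitive holonomies $t$, for which $X$ can have neutral massless modes. We have also left the overall phase $\varepsilon$ and the constant in appendix B undetermined. It would be interesting to extend the Wilson line map to the squashed sphere, and to theories with two adjoints.

## Appendix A: Two determinants

Let $U_m$ be the space of polynomials of degree less than $m$, with its monomial basis. Define

$$\mathcal Kf=Pf-(\tilde Pf)_{-1}.$$

The leading coefficient of $\mathcal Kx^m$ is $\ell_{L+m}$. For every weight $c$ we have $\mu_r^c\circ\mathcal K=0$.

**Proof of Lemma 1.** Let $G$ be the determinant of the map $U_N\to\mathbb C[x]/(Q)$, $f\mapsto\mathcal Lf$. It is the Jacobian of the remainder of $PQ_1+\tilde P_{-1}Q_{-1}$ modulo $Q$, with respect to the coefficients of $Q$. In particular it is a polynomial.

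This remainder takes the value $P(x_i)Q(tx_i)(1-E_i)$ at $x_i$. Passing from coefficients to roots gives

$$G=\frac{[Q,P]\,[Q,Q_1]}{\delta\,[Q,Q']}\det\frac{\partial\log E_i}{\partial\log x_j}=(-1)^N[Q,P]\,\mathcal H ,$$

where $Q'=dQ/dx$.

By (3.1), $\mathcal K(Qf_1-Q_1f)=Q\,\mathcal Lf$. Consider the map $U_N\oplus U_N\oplus U_L\to U_{2N+L}$ given by

$$(f,\phi,\psi)\mapsto\mathcal K(Qf_1-Q_1f+Q_1\phi)+Q^2\psi=Q(\mathcal Lf+Q\psi)+\mathcal K(Q_1\phi).$$

We compute its determinant in two ways.

The right side is block triangular, since $\mathcal K(Q_1\phi)\equiv PQ_1\phi$ modulo $Q$. So the determinant is $\pm G\,[Q,P]\,[Q,Q_1]$.

The left side is a composition. The first map, $(f,\phi)\mapsto Qf_1+Q_1(\phi-f)$, has the Sylvester determinant $\doteq[Q,Q_1]$. The second map is $(\omega,\psi)\mapsto\mathcal K\omega+Q^2\psi$ on $U_{2N}\oplus U_L$.

For $m<L$ write $Q^2x^m=\mathcal K\omega^{(m)}+\sum_{s<L}J_{sm}x^s$. The second map then has determinant $\pm\det J\prod_{m<2N}\ell_{L+m}$. Applying $\mu_r^c$ with $c=\tilde Q/Q$ gives $\Xi[Q\tilde Q]=\Xi[c]\det J$, and $\Xi[c]\neq0$ by Lemma 2. Equating the two determinants proves the lemma. ∎

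**Proof of Lemma 2.** Set $c^{(b)}=c\,P_0\cdots P_{b-1}$ and $\mathcal K^{(b)}f=P_bf-t^{-b}(\tilde Pf)_{-1}$. Shifting $x\to tx$ in the sum over an orbit gives

$$\mu_r^{c^{(b)}}\big(x^a\mathcal K^{(b)}f\big)=(1-t^{a-b})\,\mu_r^{c^{(b+1)}}(x^af).\tag{A.1}$$

Consider the $hL$ functionals $f\mapsto\mu_r^c(x^af)$, $0\le a\le n$, on $U_{hL}$. In the monomial basis their determinant is $\prod_{\mathcal Z}c$ times a nonzero product of Vandermonde determinants, which depends only on $\mathcal Z$.

Now use the basis $\mathcal K^{(0)}\cdots\mathcal K^{(b-1)}x^m$, with $0\le b\le n$ and $0\le m<L$. This element has degree $bL+m$ and leading coefficient $\doteq\prod_{i<b}\ell_{bL+m+i}$. By (A.1) the matrix is block triangular. Its diagonal blocks have determinants $\Xi[x^bc^{(b)}]$, up to nonzero constants depending only on $t$ and $L$. Therefore

$$\prod_{b=0}^n\Xi[x^bc^{(b)}]\doteq\Omega\prod_{\mathcal Z}c\;\prod_{b=0}^n\prod_{i<b}\prod_{m<L}\ell_{bL+m+i}.\tag{A.2}$$

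Next we reduce each block to $\Xi[c]$. Suppose $w$ satisfies $w_1\tilde P=w\Pi$ on $\mathcal Z$, where $\Pi$ has degree $L$ and leading coefficient $t^s\alpha$. The functionals $\mu_r^w$ annihilate $\Pi-\tilde P_{-1}$. Computing the determinant of multiplication by $x-y$ modulo this polynomial gives

$$\Xi[(x-y)w]\doteq\Xi[w]\,\frac{\Pi(y)-\tilde P(y/t)}{\ell_{L+s}} .$$

If $y=0$ or $\Pi(y)=0$, then $(x-y)w$ satisfies the same condition, with $\Pi\to\Pi\cdot(tx-y)/(x-y)$ and $s\to s+1$.

To pass from $x^ac^{(a)}$, for which $\Pi=t^aP_a$, to $x^{a+1}c^{(a+1)}$, apply this formula at $y=0$ and then at the $L$ roots of $P_a$. Including the leading coefficient of $P_a$, the numerators give $v_a^-$ and $\rho_{a+1}$. Hence

$$\Xi[x^bc^{(b)}]\doteq\Xi[c]\,\prod_{a<b}v_a^-\rho_{a+1}\Big/\prod_{s<b(L+1)}\ell_{L+s}.$$

Insert this into (A.2), and encode the powers of $\ell_m$ as in section 4.1. With $(m)_u=1+u+\dots+u^{m-1}$, they give

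$$\sum_{b=0}^n\Big(u^{bL}(b)_u(L)_u+u^L\,(b(L+1))_u\Big).$$

For $u\neq1$ we have $(m)_u\sum_bu^{bm}=(hm)_u=0$, so this equals $hu^L/(1-u)$. At $u=1$ it equals $(2L+1)nh/2$. The same function encodes $(\alpha^h-\tilde\alpha^h)^{nL}\prod_a\ell_{L+a}^{n-a}$. ∎

## Appendix B: Circle bundles

On the degree-$\mathsf p$ circle bundle over $\Sigma_g$, a $U(1)$ background is a pair $(\nu,\mathfrak n)$. Its fugacity is $e^{2\pi i\nu}$, and $(\nu,\mathfrak n)\sim(\nu+1,\mathfrak n+\mathsf p)$. The Bethe summand is [4]

$$S_{\mathsf p}=\mathcal F^{\mathsf p}S,\qquad \mathcal F=\exp2\pi i\,(\mathcal W-u\cdot\partial_u\mathcal W-\nu\cdot\partial_\nu\mathcal W),$$

where $\mathcal W$ is the twisted superpotential and $x_i=e^{2\pi iu_i}$.

The superpotential $\mathrm{Tr}X^h$ requires $\nu_X=j/h$ and $hd=2\gamma+\mathsf pj$ for an integer $j$, which we take coprime to $h$. We now allow $g=0$; for even $n$ this includes the round $S^3$. The magnetic backgrounds are the linear combinations given by the exponents written in table 2 and in $\tilde z$. We omit the pure background CS terms from $\tilde S_{\mathsf p}$.

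**Proposition 4.** *For every pair of admissible non-degenerate dual vacua, $S_{\mathsf p}=e^{i\pi\phi}\tilde S_{\mathsf p}$. Here $\phi$ is a polynomial of degree at most two in the masses and the Fayet–Iliopoulos parameter, and it is the same for all pairs.*

*Proof.* On shell, $d\log\mathcal F=-\sum\nu\,d\log\Pi_\nu$, where $\Pi_\nu=e^{2\pi i\partial_\nu\mathcal W}$ are the flux operators. So $d\log S_{\mathsf p}$ is $d\log S$ with each flux $\mathfrak n$ replaced by $\mathfrak n-\mathsf p\nu$.

These effective fluxes satisfy $h(d-\mathsf p\nu_X)=2\gamma$. The logarithmic derivative of Theorem 1 is linear in the fluxes and $\gamma$, so it holds for them too. Thus $d\log(S_{\mathsf p}/\tilde S_{\mathsf p})$ is a vacuum-independent closed form with coefficients affine in $\nu$. It integrates to $i\pi\phi$, up to a constant that could depend on the vacuum.

Let $\Delta F\ge2k$. We show that all vacua are connected by varying the masses at small $z$. Suppose $\lambda_b\ge1$ and $\lambda_a+\lambda_b\le n$, and bring $y_b$ close to $t^{-\lambda_a}y_a$. The two strings of roots join into one.

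The equations keep the form (3.5), except at the first root $x$ of the second string. There the left side acquires a factor $e'=x-y_b$. Eliminating the other roots leaves

$$e\,e'=\epsilon^{\lambda_b}\cdot(\text{nonvanishing function}),$$

where $(e,e')$ are local coordinates on the space of $(x,y_b)$. For fixed small $\epsilon\ne0$ this is a connected annulus. Its two ends are the vacua $(\lambda_a+\lambda_b,0)$ and $(\lambda_a,\lambda_b)$.

If $\lambda_a+\lambda_b>n$, apply the same argument to the magnetic strings, of lengths $n-\lambda_a$ and $n-\lambda_b$. So any two pairs $(\lambda_a,\lambda_b)$ with the same sum are connected. Hence all vacua are connected, and the constant is the same for all of them.

For $\Delta F<2k$, start from the $[p,0]$ theory with $L$ fundamentals and the same $\tilde P$. Send $L-N_f$ of the $y_a$ to infinity. The heavy fields contribute $1$ or a CS term [4], and the vacuum-dependent factors converge to those of the $[p,q]$ pair. So the ratio remains independent of the vacuum. ∎

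For $\Delta F\ge2k$, Proposition 2 shows that this covers all vacua. In that range, normalized Wilson line correlators therefore agree on all these bundles. The Fayet–Iliopoulos dependence of $\phi$ supplies the CS terms of the extra $U(1)$, so the gauging in section 5 gives the same conclusion for $SU(N)_k$.
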